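\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,bbm,hyperref}

\newcommand{\id}{\textnormal{id}}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\whH}{\widehat{\HH}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\vv}{\mathrm{V}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\oxx}{\mathbin{\bar\otimes}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Linf}{\operatorname{L}^{\infty}}
\newcommand{\Lj}{\operatorname{L}^{1}}
\newcommand{\Ld}{\operatorname{L}^{2}}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
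\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Transference of the approximation property]{Transference of the approximation property between locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L67, Secondary 22D55, 43A30}
\keywords{Locally compact quantum groups, approximation property, cocycle twisting, von Neumann equivalence}

\begin{abstract}
Daws, Krajczok and Voigt characterised the Haagerup--Kraus approximation property of a locally compact quantum group by stable convergence of slices of the dual comultiplication. We show that their theorem survives when this comultiplication is multiplied on both sides by arbitrary unitary $2$-cocycles. We also show that the approximating nets can be carried along tensor functors and commuting actions with no increase of completely bounded norms. It follows that the approximation property and the Cowling--Haagerup constant depend only on the tensor category of representations, and that both are invariant under a quantum version of von Neumann equivalence. In addition, we prove the converse of the permanence theorem for duals of double crossed products.
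\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A locally compact group has the approximation property (AP) of Haagerup and Kraus \cite{HK} when the constant function $1$ belongs to the weak$^*$-closure of its Fourier algebra in the space of completely bounded multipliers. Kraus and Ruan \cite{KR} used a formally stronger condition to define AP for Kac algebras, and Crann \cite{Crann} investigated their condition for locally compact quantum groups. The two approaches were reconciled by Daws, Krajczok and Voigt \cite[Theorem 4.4]{DKV}. They proved that a locally compact quantum group $\GG$ has AP if and only if there is a net $(\omega_i)_{i\in I}$ in $\Lj(\whG)$ such that
\begin{equation}\label{eq:KR}
(\omega_i\otimes\id)\wh\Delta\xrightarrow[i\in I]{}\id
\end{equation}
in the stable point-weak$^*$-topology. They also showed that AP passes to closed quantum subgroups and to duals of double crossed products, and that the central AP of discrete quantum groups is a monoidal invariant. Since then, the central AP has been identified with AP of the Drinfeld double \cite{DKV2}, and AP has been characterised in terms of crossed products of dual operator spaces \cite{CDK}.

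Our main result, Theorem~\ref{thm:main}, extends \eqref{eq:KR} in three directions, each time with the same bound on completely bounded norms. First, $\wh\Delta$ may be replaced by $\Omega_1\wh\Delta(\cdot)\Omega_2^*$ for any two unitary $2$-cocycles, and the resulting condition is still equivalent to AP. Second, a tensor functor from the representations of $\GG$ to those of another quantum group $\HH$ turns \eqref{eq:KR} into a stable approximation of the identity of $\Linf(\whH)$ by multipliers of $\HH$. Third, a similar transfer is available whenever $\GG$ and $\HH$ act on a von Neumann algebra by commuting actions, the action of $\GG$ being integrable. Trivial cocycles, the identity functor and the translation actions of $\GG$ on itself each give back the theorem of \cite{DKV}. We make no assumption of unimodularity, regularity or countability.

The principal consequence is that AP and the Cowling--Haagerup constant $\Lambda_{cb}$ are invariants of the tensor category $\Rep(\GG)$. In particular, for the deformation $\GG_\Omega$ of $\GG$ by any unitary $2$-cocycle on $\whG$,
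\[
\GG_\Omega\text{ has AP}\iff\GG\text{ has AP},\qquad\qquad\Lambda_{cb}(\GG_\Omega)=\Lambda_{cb}(\GG).
\]
The cocycle identity is essential here, see Proposition~\ref{prop:sharp}. The subgroup theorem \cite[Theorem 7.1]{DKV} becomes the case of a restriction functor, and the monoidal invariance in \cite[Corollary 8.8]{DKV} extends to the Drinfeld doubles of all locally compact quantum groups. From commuting actions we obtain invariance of AP and $\Lambda_{cb}$ under a quantum analogue of measure equivalence. We also prove that the sufficient condition for AP of the dual of a double crossed product in \cite[Theorem 7.16]{DKV} is necessary.

Our methods have the following precedents. Induction of multipliers from lattices and along measurable cocycles goes back to \cite{Haagerup,CZ,HK}, see also \cite{Jolissaint}. For countable groups it was extended by Ishan \cite{Ishan} and Battseren \cite{Battseren} to the von Neumann equivalence of Ishan, Peterson and Ruth \cite{IPR}. The removal of a cocycle by means of a regular projective representation is the stabilisation trick, whose quantum form is due to Vaes and Vainerman \cite{VV}. We also rely on De Commer's theorem on cocycle twisting \cite{DeCommer}.

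The paper is arranged as follows. Sections~\ref{sec:prelim} and~\ref{sec:mult} contain the tools concerning actions and multipliers. The main theorem is proved in Section~\ref{sec:ap}, and its consequences are derived in Section~\ref{sec:perm}. Section~\ref{sec:ex} gives examples and shows that the hypotheses cannot be omitted.

We use the notation of \cite{DKV}. Thus $\chi$ and $\Sigma$ are the flip maps for algebras and Hilbert spaces, and CB and UCP stand for completely bounded and unital completely positive. Representations of von Neumann algebras are normal and unital. A net of normal CB maps $T_i$ converges \emph{stably} to $T$ if $T_i\otimes\id_{\B(\ell^2)}\to T\otimes\id_{\B(\ell^2)}$ in the point-weak$^*$-topology. Every normal functional involves only countably many vectors, so $\B(\ell^2)$ may be replaced here by any von Neumann algebra. Stable convergence is therefore preserved by amplification, as well as by composition on either side with fixed normal CB maps.

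\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum groups and representations}
Let $\GG$ be a locally compact quantum group \cite{KV}. Its Kac--Takesaki operator $\ww=\ww^{\GG}\in\Linf(\GG)\oxx\Linf(\whG)$ satisfies
\[
\Delta(f)=\ww^*(\I\otimes f)\ww,\qquad(\Delta\otimes\id)\ww=\ww_{13}\ww_{23},\qquad(\id\otimes\wh\Delta)\ww=\ww_{13}\ww_{12}.
\]
We have $\ww^{\whG}=\chi(\ww^*)$ and $(\hat J\otimes J)\ww(\hat J\otimes J)=\ww^*$, where $J,\hat J$ are the modular conjugations of the left Haar integrals. The right Kac--Takesaki operator $\wh\vv\in\B(\Ld(\GG))\oxx\Linf(\whG)$ of $\whG$ satisfies
\begin{equation}\label{eq:V}
\wh\Delta(x)=\wh\vv(x\otimes\I)\wh\vv^*,\qquad(\id\otimes\wh\Delta)\wh\vv=\wh\vv_{12}\wh\vv_{13}.
\end{equation}

A \emph{unitary $2$-cocycle on $\whG$} is a unitary $\Omega\in\Linf(\whG)\oxx\Linf(\whG)$ with
\[
\Omega_{12}(\wh\Delta\otimes\id)(\Omega)=\Omega_{23}(\id\otimes\wh\Delta)(\Omega).
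\]
De Commer \cite{DeCommer} proved that $\Linf(\whG)$ with the comultiplication $\wh\Delta_\Omega=\Omega\wh\Delta(\cdot)\Omega^*$ is again a locally compact quantum group. We write $\GG_\Omega$ for its dual.

A \emph{representation} of $\GG$ is a unitary $U\in\Linf(\GG)\oxx\B(\sK_U)$ with $(\Delta\otimes\id)U=U_{13}U_{23}$. Representations and their intertwiners form a tensor category $\Rep(\GG)$, with tensor product $U\boxtimes V=V_{13}U_{12}$. When $\ww$ is regarded as an object of this category we denote it by $\lambda$, or by $\lambda_\GG$. By Fell absorption, $U\boxtimes\lambda$ and $\lambda\boxtimes U$ are equivalent to multiples of $\lambda$.

We call $U$ \emph{square-integrable} if it embeds in a multiple of $\lambda$. Equivalently, $U=(\id\otimes\pi_U)\ww$ for a representation $\pi_U$ of $\Linf(\whG)$. Such representations form a full subcategory $\Rep_2(\GG)$, in which $\pi_{U\boxtimes V}=(\pi_U\otimes\pi_V)\wh\Delta$. We call $U$ \emph{tempered} if $U=(\id\otimes\pi)\ww$ for a non-degenerate representation $\pi$ of $\mathrm{C}_0(\whG)$. Finally, $U$ has \emph{almost invariant vectors} if there is a net of unit vectors $\xi_j\in\sK_U$ such that $\|U(\eta\otimes\xi_j)-\eta\otimes\xi_j\|\to0$ for all $\eta\in\Ld(\GG)$.

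\begin{definition}
A \emph{tensor functor} $F\colon\Rep_2(\GG)\to\Rep(\HH)$ is a non-zero linear functor which preserves adjoints and is weak$^*$-continuous on morphism spaces, together with natural unitary intertwiners $u_{X,Y}\colon F(X)\boxtimes F(Y)\to F(X\boxtimes Y)$ such that
\begin{equation}\label{eq:assoc}
u_{X\boxtimes Y,Z}(u_{X,Y}\otimes\I)=u_{X,Y\boxtimes Z}(\I\otimes u_{Y,Z}).
\end{equation}
\end{definition}

Restriction along a homomorphism $\HH\to\GG$ is an example. If $\HH$ is a closed quantum subgroup in the sense of Vaes, this functor takes values in $\Rep_2(\HH)$.

\subsection{Actions}
A left action of $\HH$ on a von Neumann algebra $N$ is an injective normal unital $*$-homomorphism $\alpha\colon N\to\Linf(\HH)\oxx N$ with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. The span of $\alpha(N)(\Linf(\HH)\otimes\I)$ is then automatically weak$^*$-dense in $\Linf(\HH)\oxx N$, see \cite{KS}. The action is \emph{integrable} if the operator valued weight $(\psi\otimes\id)\alpha$ is semifinite, where $\psi$ is the right Haar integral. A right action $\gamma$ of $\HH$ is the same as a left action $\chi\gamma$ of $\HH^{\mathrm{op}}$, and we carry over terminology in this way.

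Let $U\in\Rep(\HH)$ and let $\Psi\colon N\to\B(\sK_U)$ be a normal UCP map. The pair $(\Psi,U)$ is \emph{covariant} if
\[
(\id\otimes\Psi)\alpha(x)=U^*(\I\otimes\Psi(x))U\qquad(x\in N),
\]
and it is a \emph{covariant representation} if moreover $\Psi$ is a $*$-homomorphism. We need the following form of the equivariant Stinespring theorem, compare \cite{CDK}.

\begin{lemma}\label{lem:dilation}
Let $(\Psi,U)$ be covariant and let $\Psi=\kappa^*\theta(\cdot)\kappa$ be the minimal Stinespring dilation. Then there is $U'\in\Rep(\HH)$ such that $(\theta,U')$ is covariant and $U'(\I\otimes\kappa)=(\I\otimes\kappa)U$.
\end{lemma}

\begin{proof}
By covariance, the formula
\[
S(\I\otimes\theta(x)\kappa)\eta=(\id\otimes\theta)(\alpha(x))(\I\otimes\kappa)U^*\eta\qquad(x\in N,\ \eta\in\Ld(\HH)\otimes\sK_U)
\]
defines an isometry. It is surjective by minimality and the density property recalled above, and it commutes with $\Linf(\HH)'\otimes\I$. Moreover, $S(\I\otimes\theta(x))=(\id\otimes\theta)(\alpha(x))S$ and $S(\I\otimes\kappa)=(\I\otimes\kappa)U^*$. Consequently, multiplying either $(\Delta\otimes\id)S$ or $S_{23}S_{13}$ on the right by $\I\otimes\I\otimes\theta(x)\kappa$ gives
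\[
(\Delta\otimes\theta)(\alpha(x))(\I\otimes\I\otimes\kappa)U_{23}^*U_{13}^*.
\]
Hence $(\Delta\otimes\id)S=S_{23}S_{13}$, and we can take $U'=S^*$.
\end{proof}

In particular, an invariant normal state gives a covariant representation with an invariant unit vector.

\begin{lemma}\label{lem:integrable}
Let $\alpha$ be an integrable left action of $\HH$ on $N$.
\begin{enumerate}
\item There is a normal UCP map $E\colon\Linf(\HH)\to N$ with $\alpha E=(\id\otimes E)\Delta$.
\item If $(\theta,U)$ is a covariant representation, then $U$ is square-integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ww=\ww^{\HH}$.

(1) Let $N$ act standardly on $\sL$, with modular conjugation $J_N$. By \cite{Vaes} there is a representation $U$ on $\sL$ with $\alpha(x)=U^*(\I\otimes x)U$ and $(\hat J\otimes J_N)U(\hat J\otimes J_N)=U^*$. By \cite[Theorem 5.3]{Vaes}, integrability gives a representation $\rho$ on $\sL$ of the crossed product $(\alpha(N)\cup(\Linf(\whH)\otimes\I))''$ such that $\rho\alpha=\id$ and $(\id\otimes\rho)\ww_{12}=U$. Now $\rho$ embeds in a multiple of the defining representation, so there is an isometry $v\colon\sL\to\Ld(\HH)\otimes\sL\otimes\sL'$ with
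\[
vx=(\alpha(x)\otimes\I)v\quad(x\in N),\qquad(\I\otimes v)U=\ww_{12}(\I\otimes v).
\]
For $f'\in\Linf(\HH)'$ put $E'(f')=v^*(f'\otimes\I\otimes\I)v$. The first relation shows that $E'(f')\in N'$. The second shows that, for $f\in\Linf(\HH)$,
\[
U(\I\otimes E'(JfJ))U^*=(\id\otimes E')\bigl(\ww(\I\otimes JfJ)\ww^*\bigr)=(\id\otimes E')\bigl((\hat J\otimes J)\Delta(f)(\hat J\otimes J)\bigr).
\]
Conjugating by $\hat J\otimes J_N$, we see that $E(f)=J_NE'(JfJ)J_N$ has the required properties.

(2) Put $Z=(\theta E\otimes\id)\ww\in\B(\sK_U)\oxx\Linf(\whH)$. Covariance and (1) give $U_{12}^*Z_{23}U_{12}=\ww_{13}Z_{23}$. Thus for each $\zeta\in\Ld(\HH)$ the operator $\xi\mapsto Z(\xi\otimes\zeta)$ intertwines $U$ with $U_{12}\ww_{13}$, which is a multiple of $\lambda$. If $\xi$ is annihilated by all these operators, then $\theta E(f)\xi=0$ for $f$ in a weak$^*$-dense subspace of $\Linf(\HH)$. By normality this holds for $f=\I$, so $\xi=0$. Polar decomposition and a maximality argument now decompose $U$ into a direct sum of square-integrable representations.
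\end{proof}

\subsection{Commuting actions and induction}\label{sec:ind}
Let $\alpha$ be a left action of $\HH$ and $\gamma$ a right action of $\GG$ on $N$. We say that they \emph{commute} if $(\alpha\otimes\id)\gamma=(\id\otimes\gamma)\alpha$. In this case $\alpha$ restricts to an action on $N^\gamma=\{x\in N\mid\gamma(x)=x\otimes\I\}$.

A covariant representation $(\theta,U)$ of $N^\gamma$ induces a covariant representation of $N$ as follows. Let $S$ be the direct sum of the trivial representation and $\ww^{\GG}$, and consider the von Neumann algebra
\[
P=\{z\in N\oxx\B(\CC\oplus\Ld(\GG))\mid(\gamma\otimes\id)z=S_{23}^*z_{13}S_{23}\}.
\]
Since the actions commute, $\alpha\otimes\id$ restricts to an action on $P$. The projection $p\in P$ corresponding to the summand $\CC$ is invariant, and $pPp=N^\gamma$. Furthermore, $x\mapsto0\oplus\gamma(x)$ is an $\HH$-equivariant normal unital $*$-homomorphism $N\to p^\perp Pp^\perp$, because
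\[
(\gamma\otimes\id)\gamma(x)=\ww_{23}^{\GG*}\gamma(x)_{13}\ww^{\GG}_{23}.
\]
Apply Lemma~\ref{lem:dilation} to $U$ and the map $z\mapsto\theta(pzp)$. We get a covariant representation $(\theta',U')$ of $P$ and an isometry $\kappa$ with
\begin{equation}\label{eq:ind}
\kappa^*\theta'(z)\kappa=\theta(pzp),\qquad U'(\I\otimes\kappa)=(\I\otimes\kappa)U.
\end{equation}
We define $\Ind U$ as the restriction of $U'$ to the range of $\theta'(p^\perp)$. Together with $x\mapsto\theta'(0\oplus\gamma(x))$ it forms a covariant representation of $N$. By Lemma~\ref{lem:integrable},
\begin{equation}\label{eq:indreg}
\alpha\text{ is integrable}\quad\Longrightarrow\quad\Ind U\in\Rep_2(\HH).
\end{equation}

\section{Completely bounded multipliers}\label{sec:mult}

The Fourier algebra $\A(\GG)$ consists of the elements $(\id\otimes\omega)\ww^*$ with $\omega\in\Lj(\whG)$. An element $b\in\Linf(\GG)$ belongs to the algebra $\M^l_{cb}(\A(\GG))$ of left CB multipliers if and only if there is a normal CB map $T\colon\Linf(\whG)\to\B(\Ld(\GG))$ with
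\begin{equation}\label{eq:mult}
(\id\otimes T)\ww^*=(b\otimes\I)\ww^*.
\end{equation}
Such a map is unique and takes values in $\Linf(\whG)$. One writes $\Theta^l(b)=T$ and $\|b\|_{cb}=\|T\|_{cb}$. The map associated with $(\id\otimes\omega)\ww^*$ is
\[
\Theta_\omega=(\omega\otimes\id)\wh\Delta.
\]

The space $\M^l_{cb}(\A(\GG))$ has a predual in which the image of $\Lj(\GG)$ is dense. On bounded sets its weak$^*$-topology therefore agrees with that of $\Linf(\GG)$. Multiplication is separately weak$^*$-continuous, and stable convergence $\Theta^l(b_i)\to\Theta^l(b)$ implies weak$^*$-convergence $b_i\to b$, see \cite[Propositions 3.3 and 3.9]{DKV}.

For $1\le C\le\infty$ let $\cJ_C(\GG)$ be the weak$^*$-closure in $\M^l_{cb}(\A(\GG))$ of $\{a\in\A(\GG)\mid\|a\|_{cb}\le C\}$. By definition, $\GG$ has AP if $\I\in\cJ_\infty(\GG)$. For finite $C$, we have $\I\in\cJ_C(\GG)$ if and only if $\GG$ is weakly amenable with $\Lambda_{cb}(\GG)\le C$ \cite[Proposition 5.7]{DKV}. We put $\Lambda_{cb}(\GG)=\infty$ if $\GG$ is not weakly amenable.

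\begin{theorem}[{\cite[Theorem 4.4]{DKV}}]\label{thm:DKV}
We have $\I\in\cJ_C(\GG)$ if and only if there is a net $(\omega_i)_{i\in I}$ in $\Lj(\whG)$ such that $\|\Theta_{\omega_i}\|_{cb}\le C$ and $\Theta_{\omega_i}\to\id$ stably.
\end{theorem}

The bound is not part of the statement in \cite{DKV}, but it follows from the proof. The net is obtained there by convolving with a normal state on $\Linf(\GG)$, and this does not increase CB norms \cite[Proposition 4.5]{DKV}.

For $U\in\Rep(\HH)$ let $\A_U=\{(\id\otimes\mu)U^*\mid\mu\in\B(\sK_U)_*\}$, and define
\[
\wh\Delta_U(y)=\chi\bigl(U(y\otimes\I)U^*\bigr)\qquad(y\in\Linf(\whH)).
\]
The representation identity for $U$ can be rewritten as $(\id\otimes\wh\Delta_U)\ww^{\HH}=\ww^{\HH}_{13}U_{12}$. Hence $\wh\Delta_U$ takes values in $\B(\sK_U)\oxx\Linf(\whH)$, and by \eqref{eq:mult} every element of $\A_U$ is a CB multiplier, with
\begin{equation}\label{eq:coeff}
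\Theta^l((\id\otimes\mu)U^*)=(\mu\otimes\id)\wh\Delta_U.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:DeltaU}
\wh\Delta_{U\boxtimes V}=(\id\otimes\wh\Delta_V)\wh\Delta_U,\qquad(t\otimes\I)\wh\Delta_U(y)=\wh\Delta_V(y)(t\otimes\I)
\end{equation}
for every intertwiner $t\colon U\to V$.

\begin{lemma}\label{lem:tempered}
If $U\in\Rep(\HH)$ is square-integrable, then $\A_U\subseteq\A(\HH)$. If $U$ is tempered, then $\A_U\subseteq\cJ_\infty(\HH)$.
\end{lemma}

\begin{proof}
The first claim is immediate. If $U$ is tempered, each $b\in\A_U$ equals $(\id\otimes\nu)\ww^{\HH*}$ for some $\nu\in\mathrm{C}_0(\whH)^*$. By the bipolar theorem, $\nu$ is the weak$^*$-limit of a bounded net in $\Lj(\whH)$. The corresponding net in $\A(\HH)$ is bounded and converges to $b$ weak$^*$ in $\Linf(\HH)$, hence weak$^*$ in $\M^l_{cb}(\A(\HH))$.
\end{proof}

\begin{lemma}\label{lem:action}
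Let $\beta$ be a left action of $\whG$ on a von Neumann algebra, and let $(\omega_i)_{i\in I}$ be as in Theorem~\ref{thm:DKV}. Then the maps $(\omega_i\otimes\id)\beta$ have CB norm at most $C$ and converge stably to the identity.
\end{lemma}

\begin{proof}
We have $\beta\circ(\omega_i\otimes\id)\beta=(\Theta_{\omega_i}\otimes\id)\beta$, and $\beta$ is a $*$-isomorphism onto a von Neumann algebra.
\end{proof}

\section{The approximation property}\label{sec:ap}

\subsection{Equivalent characterisations}
For unitary $2$-cocycles $\Omega_1,\Omega_2$ on $\whG$ and $\omega\in\Lj(\whG)$, put
\[
\Theta^{\Omega_1,\Omega_2}_\omega(x)=(\omega\otimes\id)\bigl(\Omega_1\wh\Delta(x)\Omega_2^*\bigr)\qquad(x\in\Linf(\whG)).
\]
The following theorem characterises AP when $C=\infty$, and the inequality $\Lambda_{cb}(\GG)\le C$ when $C$ is finite.

\begin{theorem}\label{thm:main}
For a locally compact quantum group $\GG$ and $1\le C\le\infty$, the following statements are equivalent.
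\begin{enumerate}
\item $\I\in\cJ_C(\GG)$.
\item For some pair $\Omega_1,\Omega_2$ of unitary $2$-cocycles on $\whG$, there is a net $(\omega_i)_{i\in I}$ in $\Lj(\whG)$ such that the maps $\Theta^{\Omega_1,\Omega_2}_{\omega_i}$ have CB norm at most $C$ and converge stably to the identity.
\item A net as in \textup{(2)} exists for every pair of unitary $2$-cocycles on $\whG$.
\item For every locally compact quantum group $\HH$ and every tensor functor $F\colon\Rep_2(\GG)\to\Rep(\HH)$, there is a net $(b_i)_{i\in I}$ in $\A_{F(\lambda)}$ such that $\|b_i\|_{cb}\le C$ and $\Theta^l(b_i)\to\id$ stably.
\item Whenever a left action $\alpha$ of a locally compact quantum group $\HH$ on $N$ commutes with an integrable right action $\gamma$ of $\GG$, the following holds. For every covariant representation $(\theta,U)$ of $N^\gamma$ and every $b=(\id\otimes\mu)U^*\in\A_U$ with $\|\mu\|\le1$, there is a net $(b_i)_{i\in I}$ in $\A_{\Ind U}$ such that $\|b_i\|_{cb}\le C$ and $\Theta^l(b_i)\to\Theta^l(b)$ stably.
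\end{enumerate}
\end{theorem}

The proof rests on three factorisation results, which we establish first. None of them involves an approximation hypothesis.

\subsection{Cocycles}

\begin{proposition}\label{prop:cocycle}
Let $\Omega_1,\Omega_2,\Omega_1',\Omega_2'$ be unitary $2$-cocycles on $\whG$. There are normal complete contractions
\[
B\colon\Linf(\whG)\to\B(\Ld(\GG))\oxx\Linf(\whG),\qquad A\colon\B(\Ld(\GG))\oxx\Linf(\whG)\to\Linf(\whG)
\]
with $AB=\id$, such that for each $\omega\in\Lj(\whG)$ there is $\omega'\in\Lj(\whG)$ with
\[
A\circ(\id\otimes\Theta_\omega^{\Omega_1,\Omega_2})\circ B=\Theta_{\omega'}^{\Omega_1',\Omega_2'}.
\]
\end{proposition}

\begin{proof}
Fix $k\in\{1,2\}$ and write $\Delta'=\wh\Delta_{\Omega_k}$. By De Commer's theorem and uniqueness of the standard form, there is a unitary $V\in\B(\Ld(\GG))\oxx\Linf(\whG)$ satisfying \eqref{eq:V} for $\Delta'$. The unitary $\Xi=\Omega_k'\Omega_k^*$ is a $2$-cocycle for $\Delta'$. Therefore $Y_k=\Xi V$ satisfies
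\[
\Xi_{23}(\id\otimes\Delta')(Y_k)=\Xi_{12}(\Delta'\otimes\id)(\Xi)V_{12}V_{13}=\Xi_{12}V_{12}\Xi_{13}V_{13},
\]
that is,
\begin{equation}\label{eq:proj}
(\I\otimes\Omega_k')(\id\otimes\wh\Delta)(Y_k)(\I\otimes\Omega_k^*)=(Y_k)_{12}(Y_k)_{13}.
\end{equation}
Choose a normal state $\phi$ on $\B(\Ld(\GG))$ and define
\[
B(x)=Y_1^*(\I\otimes x)Y_2,\qquad A(z)=(\phi\otimes\id)(Y_1zY_2^*).
\]
Then $AB=\id$, and \eqref{eq:proj} gives
\[
(\I\otimes\Omega_1)(\id\otimes\wh\Delta)(B(x))(\I\otimes\Omega_2^*)=(Y_1)_{13}^*\,(B\otimes\id)\bigl(\Omega_1'\wh\Delta(x)\Omega_2'^*\bigr)\,(Y_2)_{13}.
\]
Slicing the second leg with $\omega$ and applying $A$ proves the claim, with $\omega'=(\phi\otimes\omega)B$.
\end{proof}

\subsection{Tensor functors}
We next attach an action of $\whG$ to each tensor functor.

\begin{proposition}\label{prop:functor}
Let $F\colon\Rep_2(\GG)\to\Rep(\HH)$ be a tensor functor and put $L=F(\lambda)$. Then $L\ne0$, and there is a left action $\beta$ of $\whG$ on $\B(\sK_L)\oxx\Linf(\whH)$ with the following property. For all $\omega\in\Lj(\whG)$ and $\phi\in\B(\sK_L)_*$ there is $b\in\A_L$ such that
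\[
\Theta^l(b)(y)=(\omega\otimes\phi\otimes\id)\beta(\I\otimes y)\qquad(y\in\Linf(\whH)).
\]
\end{proposition}

\begin{proof}
By weak$^*$-continuity, $F$ preserves arbitrary direct sums. Every object of $\Rep_2(\GG)$ embeds in a multiple of $\lambda$, so $L\ne0$.

For $X\in\Rep_2(\GG)$ and $\xi\in\sK_X$ define
\[
v_X(\xi)\colon\Ld(\GG)\to\Ld(\GG)\otimes\sK_X,\qquad\zeta\mapsto\bigl((\id\otimes\pi_X)\wh\vv\bigr)(\zeta\otimes\xi).
\]
By \eqref{eq:V} this is an intertwiner $\lambda\to\lambda\boxtimes X$, and
\begin{equation}\label{eq:v}
v_{X\boxtimes X'}(\xi\otimes\xi')=(v_X(\xi)\otimes\I)v_{X'}(\xi'),\qquad(\I\otimes t)v_X(\xi)=v_{X'}(t\xi)
\end{equation}
for every intertwiner $t\colon X\to X'$. If $(e_j)$ is an orthonormal basis of $\sK_X$, then the $v_X(e_j)$ are isometries whose range projections sum to $\I$. The same is true of their images under $F$. We therefore obtain unitaries
\[
Y_X\colon\sK_L\otimes\sK_X\to\sK_L\otimes\sK_{F(X)},\qquad Y_X(\eta\otimes\xi)=u_{\lambda,X}^*F(v_X(\xi))\eta,
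\]
and $(\I\otimes F(t))Y_X=Y_{X'}(\I\otimes t)$. By \eqref{eq:v}, \eqref{eq:assoc} and naturality of $u$,
\begin{align*}
(\I\otimes u_{X,X'}^*)Y_{X\boxtimes X'}(\eta\otimes\xi\otimes\xi')
&=(u_{\lambda,X}^*\otimes\I)\,u_{\lambda\boxtimes X,X'}^*F(v_X(\xi)\otimes\I)F(v_{X'}(\xi'))\eta\\
&=\bigl(u_{\lambda,X}^*F(v_X(\xi))\otimes\I\bigr)u_{\lambda,X'}^*F(v_{X'}(\xi'))\eta,
\end{align*}
which says that
\begin{equation}\label{eq:Y}
Y_{X\boxtimes X'}=(\I\otimes u_{X,X'})(Y_X)_{12}(Y_{X'})_{13}.
\end{equation}

For $z\in\B(\sK_L)\oxx\Linf(\whH)$ put
\[
\beta_X(z)=(Y_X^*\otimes\I)(\id\otimes\wh\Delta_{F(X)})(z)(Y_X\otimes\I)\in\B(\sK_L)\oxx\B(\sK_X)\oxx\Linf(\whH).
\]
Each $\beta_X$ is an injective normal unital $*$-homomorphism. By \eqref{eq:DeltaU},
\[
(\I\otimes t\otimes\I)\beta_X(z)=\beta_{X'}(z)(\I\otimes t\otimes\I)
\]
for every intertwiner $t\colon X\to X'$. The endomorphisms of $\lambda$ form the algebra $\Linf(\whG)'$, so the middle leg of $\beta_\lambda(z)$ lies in $\Linf(\whG)$. Since the ranges of the intertwiners $\lambda\to X$ span a dense subspace of $\sK_X$, we also get $\beta_X=(\id\otimes\pi_X\otimes\id)\beta_\lambda$.

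Take $X=\lambda\boxtimes\lambda$ and write $Y=Y_\lambda$. Then \eqref{eq:Y} and \eqref{eq:DeltaU} give
\begin{align*}
(\id\otimes\wh\Delta\otimes\id)\beta_\lambda(z)
&=Y_{13}^*Y_{12}^*\bigl((\id\otimes\id\otimes\wh\Delta_L)(\id\otimes\wh\Delta_L)z\bigr)Y_{12}Y_{13}\\
&=Y_{13}^*\bigl((\id\otimes\id\otimes\wh\Delta_L)\beta_\lambda(z)\bigr)Y_{13}.
\end{align*}
The last expression is the result of applying $\beta_\lambda$ to the first and third legs of $\beta_\lambda(z)$. Hence $\beta=(\chi\otimes\id)\beta_\lambda$ is a left action of $\whG$.

Finally, extend $\omega$ to a normal functional on $\B(\Ld(\GG))$ and define $\mu\in\B(\sK_L)_*$ by $\mu(T)=(\phi\otimes\omega)(Y^*(\I\otimes T)Y)$. Then
\[
(\omega\otimes\phi\otimes\id)\beta(\I\otimes y)=(\mu\otimes\id)\wh\Delta_L(y),
\]
so $b=(\id\otimes\mu)L^*$ is as required, by \eqref{eq:coeff}.
\end{proof}

\subsection{Commuting actions}
The formula $z\mapsto\ww^{\whG*}(\I\otimes z)\ww^{\whG}$ defines a left action of $\whG$ on $\B(\Ld(\GG))$. Its slice by $\omega\in\Lj(\whG)$ is
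\[
\Phi_\omega(z)=(\id\otimes\omega)\bigl(\ww^{\GG}(z\otimes\I)\ww^{\GG*}\bigr).
\]
In the next proof an equivariant UCP map plays the role of a fundamental domain. For this reason no freeness assumption is needed.

\begin{proposition}\label{prop:coupling}
Let $\alpha,\gamma$ and $(\theta,U)$ be as in Theorem~\ref{thm:main}(5). There are Hilbert spaces $\sL,\sL'$ and isometries
\[
v\colon\Ld(\HH)\otimes\sL\to\sL'\otimes\Ld(\GG),\qquad\iota\colon\sK_U\to\sL
\]
such that, with $w=v(\I\otimes\iota)U^*$, the following holds. For all $\omega\in\Lj(\whG)$ and $\mu\in\B(\sK_U)_*$ there is $b_{\omega,\mu}\in\A_{\Ind U}$ with
\begin{equation}\label{eq:coupling}
\Theta^l(b_{\omega,\mu})(y)=(\id\otimes\mu)\Bigl(w^*(\id\otimes\Phi_\omega)\bigl(v(y\otimes\I)v^*\bigr)w\Bigr)\qquad(y\in\Linf(\whH)).
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:integrable}, applied to $\GG^{\mathrm{op}}$, gives a normal UCP map $E\colon\Linf(\GG)\to N$ with $\gamma E=(E\otimes\id)\Delta_\GG$. Put
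\[
X=(E\otimes\id)\ww^{\GG}\in N\oxx\Linf(\whG),\qquad\wt X=(\alpha\otimes\id)X,\qquad c=\wt XX_{23}^*.
\]
We have $(\gamma\otimes\id)X=X_{13}\ww^{\GG}_{23}$. Since the actions commute, it follows that
\[
(\id\otimes\gamma\otimes\id)c=\wt X_{124}\ww^{\GG}_{34}\ww^{\GG*}_{34}X_{24}^*=c_{124}.
\]
Thus $c\in\Linf(\HH)\oxx N^\gamma\oxx\Linf(\whG)$, and we can define
\[
Z=U_{12}(\id\otimes\theta\otimes\id)(c),\qquad b_{\omega,\mu}=(\id\otimes\mu\otimes\omega)Z^*.
\]

We first show that $b_{\omega,\mu}\in\A_{\Ind U}$, using the notation of Section~\ref{sec:ind}. As $\Linf(\whG)$ acts standardly, $\omega=\langle\zeta\,|\,\cdot\,\zeta'\rangle$ for some $\zeta,\zeta'\in\Ld(\GG)$. Viewing $\zeta$ as an operator $\CC\to\Ld(\GG)$, put $x_\zeta=X^*(\I\otimes\zeta)$. The relation $(\gamma\otimes\id)X^*=\ww_{23}^{\GG*}X_{13}^*$ shows that $x_\zeta\in p^\perp Pp$. Moreover,
\[
(\id\otimes\id\otimes\omega)c^*=(\I\otimes x_\zeta^*)(\alpha\otimes\id)(x_{\zeta'}).
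\]
By \eqref{eq:ind} and covariance of $(\theta',U')$, we get
\[
(\id\otimes\id\otimes\omega)Z^*=(\I\otimes\theta'(x_\zeta)\kappa)^*\,U'^*\,(\I\otimes\theta'(x_{\zeta'})\kappa).
\]
Both $\theta'(x_\zeta)\kappa$ and $\theta'(x_{\zeta'})\kappa$ map into the range of $\theta'(p^\perp)$, so $b_{\omega,\mu}\in\A_{\Ind U}$.

It remains to compute the associated map. Taking a sufficiently large multiple of a faithful representation, we let $N$ act on a Hilbert space $\sL$ for which there is an isometry $\iota\colon\sK_U\to\sL$ with $x\iota=\iota\theta(x)$ for all $x\in N^\gamma$. Define
\[
Q=U_{12}(\I\otimes\iota^*\otimes\I)\wt X\in\Linf(\HH)\oxx\B(\sL,\sK_U)\oxx\Linf(\whG).
\]
The action identity gives $(\Delta_\HH\otimes\id\otimes\id)(\wt X)\wt X_{234}^*=(\id\otimes\alpha\otimes\id)c$. Writing $\iota_3$ for $\iota$ on the third leg and using covariance of $(\theta,U)$, we obtain
\[
(\Delta_\HH\otimes\id\otimes\id)(Q)\,Q_{234}^*=U_{13}U_{23}\,\iota_3^*(\id\otimes\alpha\otimes\id)(c)\iota_3\,U_{23}^*=Z_{134}.
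\]
Now substitute $(\Delta_\HH\otimes\id\otimes\id)Q=\ww_{12}^{\HH*}Q_{234}\ww^{\HH}_{12}$ and take adjoints. The result is
\[
Q_{234}\ww_{12}^{\HH*}Q_{234}^*=Z_{134}^*\ww_{12}^{\HH*}.
\]
Slicing the last two legs and comparing with \eqref{eq:mult}, we conclude that
\begin{equation}\label{eq:Q}
\Theta^l(b_{\omega,\mu})(y)=(\id\otimes\mu\otimes\omega)\bigl(Q(y\otimes\I\otimes\I)Q^*\bigr).
\end{equation}

Finally, $\alpha E$ is a normal UCP map. By Stinespring's theorem, there is an isometry $v$ from $\Ld(\HH)\otimes\sL$ into some $\sL'\otimes\Ld(\GG)$ such that $\alpha E(f)=v^*(\I\otimes f)v$. Thus $\wt X=(v^*\otimes\I)(\I\otimes\ww^{\GG})(v\otimes\I)$, and so
\[
Q=(w^*\otimes\I)(\I\otimes\ww^{\GG})(v\otimes\I).
\]
Inserting this in \eqref{eq:Q} gives \eqref{eq:coupling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:DKV}, condition (1) is equivalent to the existence of a net as in (2) for $\Omega_1=\Omega_2=\I$. By Proposition~\ref{prop:cocycle}, such a net for one pair of cocycles produces such a net for any other pair. Hence (1), (2) and (3) are equivalent.

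Assume (1), and let $(\omega_i)_{i\in I}$ be as in Theorem~\ref{thm:DKV}. For (4), apply Proposition~\ref{prop:functor} to $\omega_i$ and a fixed normal state $\phi$. This gives $b_i\in\A_{F(\lambda)}$ with
\[
\Theta^l(b_i)(y)=(\phi\otimes\id)\bigl((\omega_i\otimes\id)\beta(\I\otimes y)\bigr).
\]
By Lemma~\ref{lem:action}, these maps have CB norm at most $C$ and converge stably to the identity.

For (5), take $b_i=b_{\omega_i,\mu}$ from Proposition~\ref{prop:coupling}. Lemma~\ref{lem:action} shows that $\|\Phi_{\omega_i}\|_{cb}\le C$ and $\Phi_{\omega_i}\to\id$ stably. By \eqref{eq:coupling} we have $\|b_i\|_{cb}\le C$, and $\Theta^l(b_i)$ converges stably to
\[
y\mapsto(\id\otimes\mu)\bigl(w^*v(y\otimes\I)v^*w\bigr)=(\id\otimes\mu)\bigl(U(y\otimes\I)U^*\bigr).
\]
This is $\Theta^l(b)$, by \eqref{eq:coeff}.

Conversely, (4) for the inclusion $\Rep_2(\GG)\to\Rep(\GG)$ implies (1). If (5) holds, take $\HH=\GG$, $N=\Linf(\GG)$ and $\alpha=\gamma=\Delta$. Then $N^\gamma=\CC\I$, so we may let $U$ be the trivial representation and $b=\I$. By \eqref{eq:indreg} we have $\A_{\Ind U}\subseteq\A(\GG)$, and (1) follows.
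\end{proof}

\section{Permanence properties}\label{sec:perm}

\subsection{Tensor functors and twisting}
For the restriction functor to a closed quantum subgroup, part (3) of the next theorem is \cite[Theorem 7.1 and Proposition 7.2]{DKV}.

\begin{theorem}\label{thm:functor}
Let $F\colon\Rep_2(\GG)\to\Rep(\HH)$ be a tensor functor, and assume that $\GG$ has AP.
\begin{enumerate}
\item $\HH$ has AP if and only if $\A_{F(\lambda)}\subseteq\cJ_\infty(\HH)$.
\item If $F(\lambda)$ is tempered, then $\HH$ has AP.
\item If $F(\lambda)$ is square-integrable, then $\HH$ has AP and $\Lambda_{cb}(\HH)\le\Lambda_{cb}(\GG)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $\I$ is the weak$^*$-limit of a net $(b_i)$ in $\A_{F(\lambda)}$ with $\|b_i\|_{cb}\le\Lambda_{cb}(\GG)$. This proves sufficiency in (1), and together with Lemma~\ref{lem:tempered} it proves (2) and (3). For necessity in (1), let $(a_j)$ be a net in $\A(\HH)$ converging weak$^*$ to $\I$. For any left CB multiplier $b$ we have $ba_j\in\A(\HH)$ and $ba_j\to b$ weak$^*$, so $b\in\cJ_\infty(\HH)$.
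\end{proof}

\begin{corollary}\label{cor:monoidal}
Suppose that $\Rep(\GG)$ and $\Rep(\HH)$ are unitarily equivalent as tensor categories, or that $\HH=\GG_\Omega$ for a unitary $2$-cocycle $\Omega$ on $\whG$. Then $\GG$ has AP if and only if $\HH$ does, and $\Lambda_{cb}(\GG)=\Lambda_{cb}(\HH)$.
\end{corollary}

\begin{proof}
For $\HH=\GG_\Omega$, combine Theorem~\ref{thm:main} for $\Omega_1=\Omega_2=\Omega$ with Theorem~\ref{thm:DKV} for $\GG_\Omega$.

Let $F\colon\Rep(\GG)\to\Rep(\HH)$ be a unitary tensor equivalence. It is weak$^*$-continuous, because $*$-isomorphisms of von Neumann algebras are normal. Choose $X$ with $F(X)\cong\lambda_\HH$. By Fell absorption on both sides,
\[
F(\lambda_\GG\boxtimes X)\cong F(\lambda_\GG)\boxtimes\lambda_\HH
\]
is at once a non-zero multiple of $F(\lambda_\GG)$ and a multiple of $\lambda_\HH$. So $F(\lambda_\GG)$ is square-integrable, and Theorem~\ref{thm:functor}(3) applies. The same argument applies to a quasi-inverse of $F$.
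\end{proof}

For discrete quantum groups the term monoidal equivalence usually refers to the categories $\Rep(\whG)$, rather than $\Rep(\GG)$. At the level of Drinfeld doubles we can treat both relations. As in \cite{DKV}, the double $D(\GG)$ is given by $\Linf(\GG)\oxx\Linf(\whG)$ with comultiplication $(\id\otimes\chi\operatorname{Ad}(\ww)\otimes\id)(\Delta\otimes\wh\Delta)$. Its representations are precisely the unitaries $U_{13}V_{23}$, where $U\in\Rep(\GG)$ and $V\in\Rep(\whG)$ act on the same Hilbert space and satisfy
\begin{equation}\label{eq:YD}
\ww_{12}U_{13}V_{23}=V_{23}U_{13}\ww_{12},
\end{equation}
see for example \cite{Roy}. Intertwiners and tensor products are formed componentwise.

\begin{corollary}\label{cor:double}
Suppose that there is a unitary tensor equivalence $\Rep(\GG)\simeq\Rep(\HH)$ or $\Rep(\whG)\simeq\Rep(\whH)$. Then $D(\GG)$ has AP if and only if $D(\HH)$ does, and $\Lambda_{cb}(D(\GG))=\Lambda_{cb}(D(\HH))$.
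\end{corollary}

\begin{proof}
Fix $U\in\Rep(\GG)$. The formula $c_X=\Sigma\,(\pi_X\otimes\id)(V)$ is a bijection between unitaries $V\in\Linf(\whG)\oxx\B(\sK_U)$ and families of unitaries $c_X\colon\sK_X\otimes\sK_U\to\sK_U\otimes\sK_X$ which are natural in $X\in\Rep_2(\GG)$. Relation \eqref{eq:YD} says that each $c_X$ intertwines $X\boxtimes U$ with $U\boxtimes X$. The representation identity for $V$ says that $c_{X\boxtimes X'}=(c_X\otimes\I)(\I\otimes c_{X'})$. The tensor product of $(U,c)$ and $(U',c')$ carries the family $(\I\otimes c_X')(c_X\otimes\I)$.

This is the familiar description by half-braidings. It shows that the tensor category $\Rep(D(\GG))$ is determined by the pair $\Rep_2(\GG)\subseteq\Rep(\GG)$. We saw in the previous proof that tensor equivalences preserve square-integrability. Hence $\Rep(\GG)\simeq\Rep(\HH)$ implies $\Rep(D(\GG))\simeq\Rep(D(\HH))$, and Corollary~\ref{cor:monoidal} applies.

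Since $\ww^{\whG}=\chi(\ww^*)$, relation \eqref{eq:YD} is unchanged when $(\GG,U,V)$ is replaced by $(\whG,V,U)$. Thus $\Rep(D(\GG))\simeq\Rep(D(\whG))$, which reduces the second case to the first.
\end{proof}

For a discrete quantum group, AP of the double is equivalent to central AP \cite{DKV2}. So Corollary~\ref{cor:double} contains \cite[Corollary 8.8]{DKV}.

\subsection{Von Neumann equivalence}

\begin{theorem}\label{thm:coupling}
Let $\alpha$ be a left action of $\HH$ and $\gamma$ a right action of $\GG$ on $N$, and assume that they commute and are both integrable. Suppose that $N^\gamma$ has an $\HH$-invariant normal state or, more generally, a covariant representation $(\theta,U)$ for which $U$ has almost invariant vectors. If $\GG$ has AP, then so does $\HH$, and $\Lambda_{cb}(\HH)\le\Lambda_{cb}(\GG)$.
\end{theorem}

\begin{proof}
Put $C=\Lambda_{cb}(\GG)$. Let $\mu_j$ be the vector states of a net of almost invariant vectors, and let $b_j=(\id\otimes\mu_j)U^*$. By \eqref{eq:indreg} we have $\A_{\Ind U}\subseteq\A(\HH)$, so Theorem~\ref{thm:main}(5) gives $b_j\in\cJ_C(\HH)$ for every $j$. Moreover, $\|b_j\|_{cb}\le1$ and $b_j\to\I$ weak$^*$ in $\Linf(\HH)$. Hence $b_j\to\I$ weak$^*$ in $\M^l_{cb}(\A(\HH))$, and $\I\in\cJ_C(\HH)$.
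\end{proof}

\begin{corollary}\label{cor:vNE}
Let $\alpha,\gamma$ be commuting integrable actions as above. Suppose that $N^\gamma$ has an $\HH$-invariant normal state and $N^\alpha$ has a $\GG$-invariant normal state. Then $\GG$ has AP if and only if $\HH$ does, and $\Lambda_{cb}(\GG)=\Lambda_{cb}(\HH)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:coupling} to the given actions, and then to the left action $\chi\gamma$ of $\GG^{\mathrm{op}}$ and the right action $\chi\alpha$ of $\HH^{\mathrm{op}}$. Passing to the opposite quantum group changes neither AP nor $\Lambda_{cb}$. Indeed, it conjugates the maps $\Theta_\omega$ by a $*$-anti-isomorphism, as in the proof of \cite[Proposition 4.3]{DKV}.
\end{proof}

For countable groups, these hypotheses are satisfied by measure equivalence couplings and by the von Neumann couplings of \cite{IPR}. Corollary~\ref{cor:vNE} thus extends the results of \cite{Ishan,Battseren} on AP and weak amenability from countable groups to all locally compact quantum groups.

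\subsection{Double crossed products}
Let $\mm$ be a matching between $\GG_1$ and $\GG_2$ in the sense of \cite{BV}. The double crossed product $\GG_\mm$ is given by
\[
\Linf(\GG_\mm)=\Linf(\GG_1)\oxx\Linf(\GG_2),\qquad\Delta_\mm=(\id\otimes\chi\mm\otimes\id)(\Delta_1^{\mathrm{op}}\otimes\Delta_2).
\]
It is called a generalised Drinfeld double if $\mm=\operatorname{Ad}(\mathcal Z)$ for a unitary $\mathcal Z\in\Linf(\GG_1)\oxx\Linf(\GG_2)$ with $(\Delta_1\otimes\id)\mathcal Z=\mathcal Z_{23}\mathcal Z_{13}$ and $(\id\otimes\Delta_2)\mathcal Z=\mathcal Z_{13}\mathcal Z_{12}$. The ``if'' part and the upper bound in the next theorem are \cite[Theorem 7.16]{DKV}.

\begin{theorem}\label{thm:dcp}
The quantum group $\wh{\GG_\mm}$ has AP if and only if both $\wh{\GG_1}$ and $\wh{\GG_2}$ have AP. Moreover,
\[
\max\bigl(\Lambda_{cb}(\wh{\GG_1}),\Lambda_{cb}(\wh{\GG_2})\bigr)\le\Lambda_{cb}(\wh{\GG_\mm})\le\Lambda_{cb}(\wh{\GG_1})\,\Lambda_{cb}(\wh{\GG_2}).
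\]
For a generalised Drinfeld double, $\Lambda_{cb}(\wh{\GG_\mm})$ equals the Cowling--Haagerup constant of the dual of $\GG_1^{\mathrm{op}}\times\GG_2$.
\end{theorem}

\begin{proof}
Suppose that $\I\in\cJ_C(\wh{\GG_\mm})$. Choose $\omega_i\in\Lj(\GG_\mm)$ such that the maps $T_i=(\omega_i\otimes\id)\Delta_\mm$ have CB norm at most $C$ and converge stably to the identity. Fix normal states $\phi_k$ on $\Linf(\GG_k)$. For $y\in\Linf(\GG_2)$, the formula for $\Delta_\mm$ gives
\[
(\phi_1\otimes\id)T_i(\I\otimes y)=(\omega_i'\otimes\id)\Delta_2(y),\qquad\text{where }\omega_i'(z)=(\omega_i\otimes\phi_1)\bigl(\I\otimes\chi\mm(\I\otimes z)\bigr).
\]
The functionals $\omega_i'$ are normal, so $\I\in\cJ_C(\wh{\GG_2})$ by Theorem~\ref{thm:DKV}.

Let $R$ be the unitary antipode of $\GG_\mm$ and put $\nu_i=\omega_i\circ R$. By \cite[Lemma 4.8]{DKV}, the maps $S_i=RT_iR=(\id\otimes\nu_i)\Delta_\mm$ also have CB norm at most $C$ and converge stably to the identity. For $x\in\Linf(\GG_1)$ we have
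\[
(\id\otimes\phi_2)S_i(x\otimes\I)=(\nu_i'\otimes\id)\Delta_1(x),\qquad\text{where }\nu_i'(z)=(\phi_2\otimes\nu_i)\bigl(\chi\mm(z\otimes\I)\otimes\I\bigr).
\]
Hence $\I\in\cJ_C(\wh{\GG_1})$. This proves the ``only if'' part and the lower bound.

Finally, let $\mm=\operatorname{Ad}(\mathcal Z)$ and let $\Delta_\times$ be the comultiplication of $\GG_1^{\mathrm{op}}\times\GG_2$. Then $\Delta_\mm=\Omega\Delta_\times(\cdot)\Omega^*$ with $\Omega=\mathcal Z_{32}$. In leg notation for six factors, the two sides of the cocycle identity for $\Omega$ are $\mathcal Z_{32}\mathcal Z_{54}\mathcal Z_{52}$ and $\mathcal Z_{54}\mathcal Z_{32}\mathcal Z_{52}$. They are equal, so Corollary~\ref{cor:monoidal} gives the last assertion.
\end{proof}

We leave open whether $\Lambda_{cb}(\wh{\GG_\mm})$ is independent of $\mm$ for arbitrary matchings.

\section{Examples and counter-examples}\label{sec:ex}

Let $G$ be a locally compact group with a closed abelian subgroup $A$. A continuous bicharacter on $\wh A$ defines a unitary $2$-cocycle $\Omega$ on $\wh G$, and $G_\Omega$ is the Rieffel deformation studied in \cite{Kasprzak}. Combining Corollary~\ref{cor:monoidal} with \cite{CH} and \cite{LdlS} gives the following, for these and for all other unitary $2$-cocycles.
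\begin{itemize}
\item The quantum Lorentz groups $\SL(2,\CC)_\Omega$ are weakly amenable with constant $1$.
\item We have $\Lambda_{cb}(\operatorname{Sp}(n,1)_\Omega)=2n-1$ for $n\ge2$, and $\Lambda_{cb}((\mathrm{F}_{4(-20)})_\Omega)=21$.
\item No deformation $\SL(3,\RR)_\Omega$ has AP.
\end{itemize}
In all these cases the dual von Neumann algebra is injective, so it does not distinguish between the three types of behaviour.

One might hope that AP depends only on the unitary conjugacy class of $\wh\Delta$, with no cocycle identity imposed. This is false.

\begin{proposition}\label{prop:sharp}
There are a locally compact group $G$ without AP and a unitary $\Omega\in\Linf(\wh G)\oxx\Linf(\wh G)$ such that $(\Linf(\wh G),\Omega\wh\Delta(\cdot)\Omega^*)$ is the dual of an amenable group. In particular, the implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:main} fails for general unitaries.
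\end{proposition}

\begin{proof}
Let $G_n=\GL(n,\RR)\ltimes V_n$, where $V_n$ is the additive group of real $n\times n$ matrices and the action is by left multiplication. The dual action on $\wh{V_n}\cong V_n$ has a free conull orbit, namely the invertible matrices. Therefore
\[
\Linf(\wh{G_n})\cong\GL(n,\RR)\ltimes\Linf(\GL(n,\RR))\cong\B(\ell^2).
\]
The irreducible representation of this factor acts on $\Ld(\wh{V_n})$, and its restriction to $V_n$ is multiplicity free. In its tensor square, $x\in V_n$ acts on $\Ld(\wh{V_n}\times\wh{V_n})$ as multiplication by $(\xi,\eta)\mapsto\langle\xi+\eta,x\rangle$, and this has infinite multiplicity. So $\Delta_{\wh{G_n}}$ is a representation of $\B(\ell^2)$ on $\ell^2\otimes\ell^2$ of infinite multiplicity. All such representations are unitarily equivalent, whence $\Delta_{\wh{G_1}}=\Omega\Delta_{\wh{G_3}}(\cdot)\Omega^*$ for some unitary $\Omega$.

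The group $G_1$ is amenable. The group $G_3$ contains $\SL(3,\RR)$ as a closed subgroup, so it does not have AP \cite{HK,LdlS}.
\end{proof}

\begin{remark}
Temperedness does not suffice for the inequality in Theorem~\ref{thm:functor}(3). The regular representation of $\SL(2,\ZZ)$ pulls back to a tempered representation of $\ZZ^2\rtimes\SL(2,\ZZ)$, because $\ZZ^2$ is amenable. The first group has Cowling--Haagerup constant $1$, whereas the second is not weakly amenable \cite{Haagerup}.

In Theorem~\ref{thm:coupling}, neither integrability assumption can be dropped, and neither can the condition on $N^\gamma$. To see this, take $\HH=\SL(3,\ZZ)$, which does not have AP \cite{LdlS}. If $\GG$ is trivial and $N=\CC$, only integrability of $\alpha$ fails. If $\GG$ is trivial and $N=\ell^\infty(\HH)$, only the condition on $N^\gamma$ fails. If $\GG$ is a free group which maps onto $\HH$ and acts on $N=\ell^\infty(\HH)$ by right translations, only integrability of $\gamma$ fails.
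\end{remark}

\end{document}
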